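\documentclass[12pt]{amsart}

\usepackage{amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp Hardy--Sobolev--Maz'ya inequalities]{The sharp constant in the fractional and local Hardy--Sobolev--Maz'ya inequalities for domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D10; Secondary 46E35, 31C45}
\keywords{Hardy--Sobolev--Maz'ya inequality, fractional Hardy inequality, sharp constant, obstacle problem}

\begin{abstract}
We find the sharp constant in the Hardy--Sobolev--Maz'ya inequality of order $0<s\le1$ in $L^p$ on every domain in $\R^N$, $N\ge2$, provided that $\theta N<ps<N$, where $\theta<1$ is an absolute constant. It equals the Sobolev constant of the whole space. Thus, in this range, the sharp Hardy inequality and the sharp Sobolev inequality can be added with no loss in either constant.
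\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the remainder in the fractional Hardy inequality on an open set $\Omega\subsetneq\R^N$. For $0<s<1$, $ps>1$ and real-valued $u\in C_c^\infty(\Omega)$ let
\begin{equation}\label{eq:Q}
Q_\Omega[u]=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy
-\mathcal D_{N,p,s}\int_\Omega\frac{|u(x)|^p}{m_{ps}(x)^{ps}}\,dx .
\end{equation}
Here $\mathcal D_{N,p,s}$ is the sharp Hardy constant of the half-space \cite{BD,FS2} and $m_{ps}$ is a pseudodistance to the boundary; both are recalled in \eqref{eq:defs}. If $\Omega$ is convex, then $m_{ps}(x)\le\dist(x,\Omega^c)$. Loss and Sloane \cite{LS} showed that $Q_\Omega[u]\ge0$. For $p\ge2$ and $1<ps<N$, Dyda and Frank \cite{DF} strengthened this to the Hardy--Sobolev--Maz'ya (HSM) inequality
\begin{equation}\label{eq:HSM}
Q_\Omega[u]\ge\sigma_{N,p,s}\,\|u\|_q^p,\qquad q=\frac{Np}{N-ps},
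\end{equation}
with some $\sigma_{N,p,s}>0$ independent of $\Omega$, and they raised the question of its sharp value.

Functions concentrating at a point show that $\sigma_{N,p,s}$ cannot exceed the sharp constant $\mathcal S_{N,p,s}$ in the Sobolev inequality
\begin{equation}\label{eq:sob}
[f]_{s,p}^p:=\iint_{\R^N\times\R^N}\frac{|f(x)-f(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\ge\mathcal S_{N,p,s}\,\|f\|_q^p .
\end{equation}
In passing from $[u]_{s,p}^p$ to $Q_\Omega[u]$ one discards the interaction with $\Omega^c$ and subtracts a critical Hardy term. We show that, if the ratio $ps/N$ is large enough, neither operation lowers the constant.

\begin{thm}\label{thm:frac}
There is an absolute constant $\theta\in(\frac12,1)$ with the following property. Let $N\ge2$, $0<s<1$ and $\theta N<ps<N$, and put $q=Np/(N-ps)$. Then
\begin{equation}\label{eq:main}
\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy
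-\mathcal D_{N,p,s}\int_\Omega\frac{|u|^p}{m_{ps}^{ps}}\,dx
\ge\mathcal S_{N,p,s}\,\|u\|_q^p
\end{equation}
for all open $\Omega\subsetneq\R^N$ and all $u\in C_c^\infty(\Omega)$. The constant $\mathcal S_{N,p,s}$ is sharp for each nonempty $\Omega$.
\end{thm}

The same holds for gradients.

\begin{thm}\label{thm:local}
Let $N\ge2$ and $\theta N<p<N$, and put $q=Np/(N-p)$. Then
\begin{equation}\label{eq:local}
\int_\Omega|\nabla u|^p\,dx-\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{m_p^p}\,dx\ge\mathcal S_{N,p,1}\,\|u\|_q^p
\end{equation}
for all open $\Omega\subsetneq\R^N$ and all $u\in C_c^\infty(\Omega)$, where
\[
\mathcal S_{N,p,1}=\pi^{p/2}N\Big(\frac{N-p}{p-1}\Big)^{p-1}
\left(\frac{\Gamma(N/p)\,\Gamma(1+N-N/p)}{\Gamma(1+N/2)\,\Gamma(N)}\right)^{p/N}
\]
is the constant of Aubin and Talenti \cite{Au,Ta}. It is sharp for each nonempty $\Omega$.
\end{thm}

On convex sets both theorems remain true with $\dist(x,\Omega^c)$ in place of the pseudodistance. We stress that $\theta$ depends on none of $N$, $p$, $s$ and $\Omega$.

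The local HSM inequality is due to Maz'ya \cite{M}. It was extended to $p\geq2$ in \cite{BFT} and to arbitrary domains by Frank and Loss \cite{FL}. Its first fractional version is due to Sloane \cite{Sl}, and the range $1<p<2$ is treated in \cite{DK,BKS}. Sharp constants have been much harder to obtain. Benguria, Frank and Loss \cite{BFL} found that for $p=2$, $s=1$ and a half-space or a ball in $\R^3$ the sharp constant is the Sobolev constant. Lu and Yang \cite{LY} extended this, for $p=2$ and the same two domains, to $N\ge3$ and orders $\frac{N-1}2\le s<\frac N2$. For the existence of optimizers on half-spaces see \cite{TT,MN}. As far as we know, the literature contains no sharp constant for $p\ne2$, even on a half-space (compare the account in \cite{BKS}), and none for arbitrary domains. It was asked in \cite{TT,FL}, for $p=2$, whether all convex domains have the same constant as the half-space. Theorem \ref{thm:local} gives a positive answer to the $L^p$ form of this question for $\theta N<p<N$.

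For $N=p=2$, Lieb's theorem \cite{Li} gives the explicit value
\[
\mathcal S_{2,2,s}=\frac{2\pi^{1+s}}{s}.
\]
Frank, Jin and Xiong \cite{FJX} posed the problem of computing, for $p=2$ and without the Hardy term, the infimum of the sharp constant over all $\Omega$. By Theorem \ref{thm:frac}, in the plane and for $\theta<s<1$ the answer is $2\pi^{1+s}/s$.

A lower bound on $ps/N$ cannot be avoided. By \cite[Theorem~1]{FJX}, if $p=2$ and $N\ge4s$, then \eqref{eq:main} fails on a half-space even without the Hardy term. Taking $N=3$ and $s\to1$ we see that necessarily $\theta\ge2/3$. Our proof yields a value of $\theta$ close to $1$. We do not determine the least admissible $\theta$, nor the sharp constant when $ps\le\theta N$.

Both theorems follow from a stronger statement. For $s=1$ let $Q_\Omega[u]$ denote the left side of \eqref{eq:local} and let $[f]_{1,p}=\|\nabla f\|_p$. For $0<s\le1$ let $\dot W^s_p=\{f\in L^q(\R^N):[f]_{s,p}<\infty\}$. This is the completion of $C_c^\infty(\R^N)$ with respect to $[\,\cdot\,]_{s,p}$ (see \cite{BGV} for $s<1$), so the Sobolev inequality holds on it.

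\begin{thm}\label{thm:maj}
Let $N\ge2$, $0<s\le1$ and $\theta N<ps<N$. For every open $\Omega\subsetneq\R^N$ and every $u\in C_c^\infty(\Omega)$ there is a $U\in\dot W^s_p$ such that
\[
U\ge|u|\quad\text{in }\R^N\qquad\text{and}\qquad[U]_{s,p}^p\le Q_\Omega[u].
\]
\end{thm}

The point is that the constant in the last inequality is exactly one. We get $Q_\Omega[u]\ge\mathcal S_{N,p,s}\|U\|_q^p\ge\mathcal S_{N,p,s}\|u\|_q^p$, which is \eqref{eq:main} and \eqref{eq:local}. Sharpness follows from $Q_\Omega[u]\le[u]_{s,p}^p$ and the invariance of the Sobolev quotient under translations and dilations. In the same way, \emph{every} inequality $[f]_{s,p}^p\ge\int V|f|^p\,dx$ on $\dot W^s_p$ with $V\ge0$ implies $Q_\Omega[u]\ge\int V|u|^p\,dx$. For example, the right side of \eqref{eq:local} may be replaced by $(\frac{N-p}p)^p\int|u|^p|x-x_0|^{-p}\,dx$, and that of \eqref{eq:main} by the sharp Hardy term of \cite{FS1}.

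It remains to define the quantities in \eqref{eq:Q}. For $\omega\in\Sph^{N-1}$ put $d_\omega(x)=\inf\{|t|:x+t\omega\notin\Omega\}\in[0,\infty]$, and let $\gamma=(ps-1)/p$. Then
\begin{equation}\label{eq:defs}
\begin{split}
m_\alpha(x)^{-\alpha}&=\Big(\int_{\Sph^{N-1}}|\omega_N|^\alpha\,d\omega\Big)^{-1}\int_{\Sph^{N-1}}d_\omega(x)^{-\alpha}\,d\omega,\\
\mathcal D_{N,p,s}&=\int_{\Sph^{N-1}}|\omega_N|^{ps}\,d\omega\ \int_1^\infty\frac{(\lambda^\gamma-1)^p}{(\lambda-1)^{1+ps}}\,d\lambda .
\end{split}
\end{equation}
The substitution $\lambda=1/r$ turns the second formula into the one in \cite{DF}.

The proofs in \cite{BFL,LY} compare an explicit Green's function with the Riesz kernel, and Theorem \ref{thm:maj} is a nonlinear substitute for that comparison. We take for $U$ the solution of the obstacle problem in $\R^N$ with obstacle $|u|$. Its energy is paid for by the part of $u$ where $|u|>\frac{p-1}pU$. Hardy's inequality, on the other hand, is nearly saturated only where $|u|$ grows like $d_\omega^\gamma$. If $ps/N$ is close to $1$, then $U$ varies slowly along most lines, so this growth has to stop when $|u|$ approaches $U$. The exceptional lines are controlled by a Carleson measure estimate.

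The plan is as follows. In Section \ref{sec:frac} we prove Theorem \ref{thm:maj} for $s<1$, assuming two estimates. The first is a weak Harnack inequality with absolute constants, proved in Section \ref{sec:harnack}. The second, which is the key inequality, is proved in Section \ref{sec:key}. In Section \ref{sec:local} we pass to the limit $s\to1$.

\section{The inequality in the fractional case}\label{sec:frac}

In Sections \ref{sec:frac}--\ref{sec:key} we assume that $N\ge2$, $0<s<1$ and $\frac9{10}N\le ps<N$, and we put
\[
\varepsilon=1-\frac{ps}N,\qquad\delta=\varepsilon^{1/3}.
\]
In particular $p>ps>3/2$ and $s/3\le\gamma<s$. The letters $C$ and $c$ denote positive \emph{absolute} constants, which may change from line to line. Since $N\le N/s\le\frac{10}9p$, factors such as $p$, $5^N$ and $2^{N/s}$ are bounded by $C^p$; this will be used without comment.

From now on $d\omega$ is the \emph{normalized} measure on $\Sph^{N-1}$. For a function $g$ of two points we write
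\[
\int g(x,y)\,\kappa(x,dy)=(1-s)\int_{\Sph^{N-1}}\int_0^\infty g(x,x+h\omega)\,\frac{dh}{h^{1+ps}}\,d\omega .
\]
The measure $d\kappa=\kappa(x,dy)\,dx=(1-s)|\Sph^{N-1}|^{-1}|x-y|^{-N-ps}\,dx\,dy$ is symmetric. We put $Df(x,y)=f(x)-f(y)$ and
\[
E[f]=\int|Df|^p\,d\kappa,\qquad\langle f,\psi\rangle=\int|Df|^{p-2}Df\,D\psi\,d\kappa .
\]
We shall often use that, for $t>0$,
\begin{equation}\label{eq:cut}
(1-s)\int_0^\infty\min\{1,h/t\}^p\,\frac{dh}{h^{1+ps}}=\frac{t^{-ps}}{ps}\le t^{-ps}.
\end{equation}
Since $Q_\Omega[|u|]\le Q_\Omega[u]$, we may fix a Lipschitz function $u\ge0$, $u\not\equiv0$, with compact support in $\Omega$.

\subsection{Decomposition along lines}

We begin with an exact formula for $Q_\Omega[u]$. It combines the averaging over lines from \cite{LS} with the ground state representation from \cite{FS1}. As in \cite{DF}, the two halves of an interval are treated separately.

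Consider a line which is not contained in $\Omega$, and cut each bounded component of its intersection with $\Omega$ at the midpoint. We call the resulting intervals, and also the unbounded components, \emph{pieces}. Each piece has exactly one endpoint in $\Omega^c$. Let
\[
X=\{(x,\omega)\in\Omega\times\Sph^{N-1}:d_\omega(x)<\infty\},\qquad d\nu=d_\omega(x)^{-ps}\,dx\,d\omega,
\]
and $H[f]=\int_X|f(x)|^p\,d\nu$. Note that $H[u]<\infty$. For almost every $(x,\omega)\in X$ the point $x$ lies in a piece of the line $x+\R\omega$. We denote by $z=z(x,\omega)\in\Omega^c$ the endpoint of this piece, so that $|x-z|=d_\omega(x)$. For $\lambda>1$ we put
\[
x_\lambda=z+\lambda(x-z),\qquad\rho=\lambda^\gamma,
\]
and we let $X_\lambda$ be the set of those $(x,\omega)$ for which $x_\lambda$ lies in the same piece as $x$. Finally, let $\mathcal P$ be the set of pairs of distinct points which lie in a common piece of the line through them. Writing $dx$ as an integral over the lines parallel to $\omega$, and parametrizing each piece by the distance to $z$, we find
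\begin{align}
\int_{\mathcal P}g\,d\kappa&=\int_1^\infty\int_{X_\lambda}g(x,x_\lambda)\,d\nu\,d\pi(\lambda),\qquad d\pi(\lambda)=\frac{(1-s)\,d\lambda}{(\lambda-1)^{1+ps}},\label{eq:slice}\\
\int_{X_\lambda}|f(x_\lambda)|^p\,d\nu&=\lambda^{ps-1}H[f]=\rho^pH[f]\label{eq:dil}
\end{align}
for symmetric $g\ge0$ and measurable $f$.

Convexity of $t\mapsto t^p$ gives the discrete Picone inequality
\begin{equation}\label{eq:picone}
(\rho-1)^{p-1}\big(\rho^{1-p}b^p-a^p\big)\le|b-a|^p,\qquad a,b\ge0,\ \rho\ge1 .
\end{equation}
We define three symmetric functions $\beta$, $\Pi$ and $R$ of a pair of points. On a pair $(x,x_\lambda)\in\mathcal P$ let
\[
\beta=1-\rho^{-1},\qquad\Pi=(\rho-1)^{p-1}\big(\rho^{1-p}u(x_\lambda)^p-u(x)^p\big).
\]
On the rest of $\Omega\times\Omega$ let $\beta=\Pi=0$. On all of $\Omega\times\Omega$ let $R=|Du|^p-\Pi$, which is nonnegative by \eqref{eq:picone}. Outside $\Omega\times\Omega$ let $\beta=1$ and $R=0$. Since $1-\rho^{-1}\le1-\lambda^{-1}$, we have in all cases
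\begin{equation}\label{eq:beta}
\beta(x,x+h\omega)\le\min\{1,h/d_\omega(x)\},\qquad x\in\Omega,\ h>0 .
\end{equation}
By \eqref{eq:dil},
\[
\int_{X_\lambda}\Pi(x,x_\lambda)\,d\nu=(\rho-1)^pH[u]+(\rho-1)^{p-1}\int_{X\setminus X_\lambda}u^p\,d\nu .
\]
Together with \eqref{eq:slice} and \eqref{eq:defs} this yields
\begin{equation}\label{eq:gsr}
\frac{1-s}{|\Sph^{N-1}|}\,Q_\Omega[u]=\int R\,d\kappa+\mathcal B,
\end{equation}
where
\[
\mathcal B=\int_1^\infty(\rho-1)^{p-1}\int_{X\setminus X_\lambda}u^p\,d\nu\,d\pi(\lambda).
\]
Both terms on the right side of \eqref{eq:gsr} are nonnegative, hence finite.

\subsection{The majorant}

Let $U$ minimize $E$ on the closed convex set $\{f\in\dot W^s_p:f\ge u\}$. Then $\langle U,f-U\rangle\ge0$ for all $f$ in this set. In particular $U$ is a \emph{supersolution}, that is, $\langle U,\psi\rangle\ge0$ whenever $0\le\psi\in\dot W^s_p$. The next result, proved in Section \ref{sec:harnack}, says that such functions vary slowly.

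\begin{prop}\label{prop:harnack}
Let $\delta$ be smaller than a suitable absolute constant, and let $0\le U\in\dot W^s_p$, $U\not\equiv0$, be a supersolution. Then for every ball $B$
\begin{equation}\label{eq:harnack}
\Big(\fint_BU^{200p}\,dx\Big)^{1/(200p)}\le C\essinf_BU .
\end{equation}
In particular $U>0$ almost everywhere. Moreover, if $r$ is the radius of $B$ and $\xi=\min\{1,|D\log U|\}$, then
\begin{equation}\label{eq:xi}
\int_{B\times\R^N}\xi^p\,d\kappa\le(C\delta)^p\,r^{-ps}|B| .
\end{equation}
\end{prop}

We assume from now on that $\delta$ is this small and, after a change on a null set, that $0<U<\infty$ and $U\ge u$ everywhere. Put
\[
\varphi=\big(pu-(p-1)U\big)_+,\qquad\Lambda=\big(|DU|^{p-2}DU\,D\varphi\big)_+ .
\]
Since $U-\varphi\le p(U-u)$, the function $U+(\varphi-U)/p$ lies above $u$. Hence $\langle U,\varphi-U\rangle\ge0$, and therefore
\begin{equation}\label{eq:EU}
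E[U]\le\int\Lambda\,d\kappa .
\end{equation}
In view of \eqref{eq:gsr}, our task is to compare $\Lambda$ with $R$. We shall use the function
\[
w=u^6/U^5\le u,
\]
which is comparable to $u$ where $u$ is comparable to $U$, and much smaller elsewhere. For a pair $(x,y)$ we write
\[
\hat u=\max\{u(x),u(y)\},\qquad\hat w=\max\{w(x),w(y)\},\qquad\eta=|Du|/\hat u .
\]
Pairs with $\hat u=0$ play no role, and on them we read $\eta$ and $\hat w/\hat u$ as zero.

\begin{lem}\label{lem:Lambda}
For every pair $(x,y)$ and every $0\le\tau\le\frac13\min\{U(x),U(y)\}$,
\begin{align}
|D\min\{u,\tau\}|^p&\le|Du|^p-\Lambda,\label{eq:L1}\\
\Lambda&\le C^p\hat w^p\xi^{p-1}\eta .\label{eq:L2}
\end{align}
Moreover, $\hat u\le3^5\hat w$ whenever $\Lambda>0$.
\end{lem}

\begin{proof}
We may assume that $\Lambda>0$ and label the points so that $DU>0$ and $D\varphi>0$. Then $\varphi(x)>0$, so $u(x)>\frac{p-1}pU(x)\ge\frac13U(x)$. With $a=\max\{u(y),\frac{p-1}pU(y)\}$ we have
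\[
D\varphi=p\,(u(x)-a)-(p-1)DU .
\]
Thus $u(x)>a\ge\max\{u(y),\tau\}$, and Young's inequality gives $\Lambda\le(u(x)-a)^p$. Since $|D\min\{u,\tau\}|\le a-u(y)$, we obtain \eqref{eq:L1}. Furthermore $\hat u=u(x)\le3^5w(x)$, $DU\le U(x)\xi\le3\hat u\xi$ and $D\varphi\le p\hat u\eta$. This proves the other two claims.
\end{proof}

\subsection{Reduction to the key inequality}

We introduce a gain term and an error term,
\[
\mathcal G=(\hat w/\hat u)^p\big(|Du|^p-\Lambda\big),\qquad
\mathcal E=\hat w^p\big(\xi^{p/3}\beta^{2p/3}+\xi^{2p/3}\beta^{p/3}\big).
\]
By \eqref{eq:L1}, $0\le\mathcal G\le\hat w^p\eta^p\le|Du|^p$. The key inequality states that on average the error is much smaller than the gain.

\begin{prop}\label{prop:key}
We have $\displaystyle\int\mathcal E\,d\kappa\le(C\delta^{1/3})^p\int\mathcal G\,d\kappa$.
\end{prop}

This is proved in Section \ref{sec:key}. To apply it we need a pointwise estimate. Let $Z$ be the symmetric function given by
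\[
Z=\beta^{p-1}\big(\rho^{5p/4}w(x)^p-w(x_\lambda)^p\big)
\]
on the pairs $(x,x_\lambda)\in\mathcal P$ with $\rho\le2$, and by $Z=0$ on all other pairs.

\begin{lem}\label{lem:point}
There is an absolute constant $A$ such that $\Sigma=R-\Lambda+A^p\mathcal E$ satisfies
\[
\Sigma\ge0,\qquad Z\le C^p\,\Sigma,\qquad\mathcal G\le C^p\big(\Sigma+\hat w^p\beta^p\big).
\]
\end{lem}

\begin{proof}
We shall use that $p-1\ge p/3$. Outside $\Omega\times\Omega$ we have $R=Z=0$ and $\beta=1$. There $\Lambda\le C^p\mathcal E$ by \eqref{eq:L2}, and $\mathcal G\le\hat w^p$, so the claims hold.

On $\Omega\times\Omega$ we have
\begin{equation}\label{eq:PiZ}
\Pi\le p\,\hat u^p\beta^{p-1}\eta,\qquad Z\le C^p\hat w^p\beta^{p-1}(\beta+\eta+\xi).
\end{equation}
Indeed, only pairs $(x,y)$ with $y=x_\lambda$ need to be considered. The first bound follows from $\Pi\le\beta^{p-1}(u(y)^p-u(x)^p)$. The second follows from $\rho^{5p/4}-1\le C^p\beta$ for $\rho\le2$, together with $w(y)\ge(1-\eta)^6(1-\xi)^5w(x)$.

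By \eqref{eq:L2} and \eqref{eq:PiZ} there is an absolute constant $K\ge1$ such that $\Pi+\Lambda\le\frac12\hat u^p\eta^p$ whenever $\eta\ge K\max\{\beta,\xi\}$. There are three cases.

\emph{Case 1:} $\eta\ge K\max\{\beta,\xi\}$. Then $R-\Lambda\ge\frac12\hat u^p\eta^p$, while $Z$ and $\mathcal G$ are at most $C^p\hat u^p\eta^p$.

\emph{Case 2:} $\eta<K\max\{\beta,\xi\}$ and $\xi\ge\beta/20$. Then $\beta+\eta\le C\xi$, and \eqref{eq:PiZ} shows that both $Z$ and $(\hat w/\hat u)^p\Pi$ are at most
\[
C^p\hat w^p\beta^{p-1}\xi\le C^p\mathcal E .
\]
If $\Lambda=0$, then $R-\Lambda\ge0$. If $\Lambda>0$, then $\hat u\le3^5\hat w$ and, by \eqref{eq:L1}, $R-\Lambda\ge-\Pi\ge-C^p\mathcal E$. For large $A$ we therefore have $\Sigma\ge(R-\Lambda)_++\mathcal E$. The claims follow, since $\mathcal G=(\hat w/\hat u)^p(R-\Lambda+\Pi)$.

\emph{Case 3:} $\eta<K\beta$ and $\xi<\beta/20$. Then $\mathcal G\le K^p\hat w^p\beta^p$. By \eqref{eq:L2}, $\Lambda\le C^p\hat w^p\xi^{p-1}\beta\le C^p\mathcal E$, so $\Sigma\ge R\ge0$ for large $A$. It remains to bound $Z$ on a pair $(x,y)$, $y=x_\lambda$, where it is positive. There $\rho\le2$ and $w(y)<\rho^{5/4}w(x)$. Since $\beta\le\log\rho$, we also have $U(y)\le\rho^{1/20}U(x)$. It follows that $u(y)\le\rho^{1/4}u(x)$, and hence
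\[
R\ge-\Pi\ge\beta^{p-1}u(x)^p\big(1-\rho^{1-3p/4}\big)\ge\beta^{p-1}u(x)^p\big(1-\rho^{-1/8}\big)\ge\tfrac18\beta^pu(x)^p .
\]
As $\hat w\le\hat u\le2u(x)$, we conclude from \eqref{eq:PiZ} that $Z\le C^pR$.
\end{proof}

Granting Propositions \ref{prop:harnack} and \ref{prop:key}, we can now give the

\begin{proof}[Proof of Theorem \ref{thm:maj} for $s<1$]
Let $1<\lambda\le2^{1/\gamma}$. From \eqref{eq:dil}, $w\le u$ and $\rho^{5p/4}-\rho^p\ge\beta/4$ we get
\[
\int_{X_\lambda}Z(x,x_\lambda)\,d\nu\ge\tfrac14\beta^pH[w]-C^p(\rho-1)^{p-1}\int_{X\setminus X_\lambda}u^p\,d\nu .
\]
We bound $Z$ by $C^p\Sigma$ and integrate with respect to $\pi$. Note that
\[
\int_1^{2^{1/\gamma}}\beta^p\,d\pi(\lambda)\ge c^p .
\]
For $s\ge\frac12$ this holds because $\beta\ge(\lambda-1)/24$ on $(1,2)$. For $s<\frac12$ it holds because $\beta\ge\frac14$ and $(\lambda-1)^{-1-ps}\ge8^{-p}/\lambda$ on $(2^{1/(2\gamma)},2^{1/\gamma})$. Using \eqref{eq:slice} we arrive at
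\[
H[w]\le C^p\Big(\int\Sigma\,d\kappa+\mathcal B\Big).
\]
By symmetry, \eqref{eq:beta} and \eqref{eq:cut}, we have $\int\hat w^p\beta^p\,d\kappa\le2H[w]$. Thus Lemma \ref{lem:point} gives $\int\mathcal G\,d\kappa\le C^p(\int\Sigma\,d\kappa+\mathcal B)$, and Proposition \ref{prop:key} yields
\[
A^p\int\mathcal E\,d\kappa\le(C_0\delta^{1/3})^p\Big(\int\Sigma\,d\kappa+\mathcal B\Big)
\]
with an absolute constant $C_0$. All these integrals are finite, because $\mathcal G$ and $\Lambda$ are bounded by $|Du|^p$.

We now choose $\theta\in[\frac9{10},1)$ such that for $ps>\theta N$ Proposition \ref{prop:harnack} applies and $C_0\delta^{1/3}\le1$. Inserting the definition of $\Sigma$ and cancelling $A^p\int\mathcal E\,d\kappa$, we obtain
\[
\int\Lambda\,d\kappa\le\int R\,d\kappa+\mathcal B .
\]
By \eqref{eq:EU} and \eqref{eq:gsr} this implies $[U]_{s,p}^p\le Q_\Omega[u]$.
\end{proof}

\begin{rem}
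By weak compactness, Theorem \ref{thm:maj} and \eqref{eq:main} extend to the closure of $C_c^\infty(\Omega)$ with respect to the double integral in \eqref{eq:Q}. If $\Omega^c$ has positive measure, then no $u\not\equiv0$ in this space gives equality in \eqref{eq:main}. Indeed, equality would force $U=|u|$ to be an optimizer of \eqref{eq:sob}. It would then be a supersolution vanishing on $\Omega^c$, contrary to Proposition \ref{prop:harnack}.
\end{rem}

\section{The weak Harnack inequality}\label{sec:harnack}

This section contains the proof of Proposition \ref{prop:harnack}. It follows the classical scheme of Moser, John--Nirenberg and De Giorgi, which was adapted to the fractional $p$-Laplacian in \cite{DKP1,DKP2}. We give the details, since we need absolute constants and the small factor $\delta$.

We start with a variant of the Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM1,BBM2}. We write $F_B=\fint_BF\,dx$.

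\begin{lem}\label{lem:poinc}
Let $B$ be a ball of radius $r$ and let $\frac23p\le p_0\le p$. Assume that $F\in L^{p_0}(B)$, $g\ge0$, and $|DF(x,y)|\le g(x,y)+g(y,x)$ almost everywhere in $B\times B$. Then
\[
\Big(\fint_B|F-F_B|^{p_0}dx\Big)^{1/p_0}\le Cr^s\left(\fint_B\Big(\int_Bg(x,y)^p\,\kappa(x,dy)\Big)^{p_0/p}dx\right)^{1/p_0}.
\]
\end{lem}

\begin{proof}
For $h>0$ let
\[
\psi(h)=\Big(\frac1{|B|}\int_{\Sph^{N-1}}\int_{B\cap(B-h\omega)}|F(x+h\omega)-F(x)|^{p_0}\,dx\,d\omega\Big)^{1/p_0}.
\]
The left side of our inequality is at most $2^{N/p_0}\sup_{h\le2r}\psi(h)$. Since $B$ is convex and $p_0\ge1$, the function $\psi$ is subadditive. With $h_j=2^{-j}h$, we average $\psi(h_j)\le\psi(t)+\psi(h_j-t)$ over $t\in(h_j/3,2h_j/3)$ and find
\[
2^{-jp}\psi(h)^p\le\psi(h_j)^p\le3\cdot2^p\,h_j^{ps}\int_{h_j/3}^{2h_j/3}\psi(t)^p\,\frac{dt}{t^{1+ps}} .
\]
These intervals are disjoint and $\sum_{j\ge0}2^{-jp(1-s)}\ge1/(p(1-s))$. Hence
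\[
\psi(h)^p\le C^ph^{ps}\,(1-s)\int_0^\infty\psi(t)^p\,\frac{dt}{t^{1+ps}} .
\]
By the symmetry $(x,\omega)\mapsto(x+t\omega,-\omega)$, $\psi(t)$ is at most twice the expression obtained by replacing $|F(x+t\omega)-F(x)|$ with $g(x,x+t\omega)$. We conclude by Jensen's inequality in $\omega$ and Minkowski's integral inequality, using $p_0\le p$.
\end{proof}

In particular,
\begin{equation}\label{eq:poinc}
\fint_B|F-F_B|^p\,dx\le C^p\,\frac{r^{ps}}{|B|}\int_{B\times B}|DF|^p\,d\kappa .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
It suffices to prove \eqref{eq:harnack} and \eqref{eq:xi} for $V=U+\tau$ with $\tau>0$, and then to let $\tau\to0$. Put $f=\log V$. All assertions are invariant under translations, dilations and multiplication of $V$ by positive constants. We write $B_r=B(0,r)$.

\emph{Step 1. The logarithmic estimate.} We claim that for every ball $B$ of radius $r$
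\begin{equation}\label{eq:log}
\int_{B\times B}|Df|^p\,d\kappa\le(C\delta)^p\,r^{-ps}|B| .
\end{equation}
We may take $B=B_1$. Put $|x|_*=\max\{1,|x|\}$, $L=e^{1/(\varepsilon s)}$ and
\[
\zeta(x)=(1-\varepsilon s\log|x|_*)_+,\qquad\psi=\zeta^pV^{1-p}\in\dot W^s_p .
\]
By \eqref{eq:picone}, the function $|D\zeta|^p-|DV|^{p-2}DV\,D\psi$ is nonnegative. On $B\times B$ it equals $|DV|^{p-1}|D(V^{1-p})|$, which is at least $(p-1)|Df|^p$ by H\"older's inequality applied to $\int dt/t$. Since $\langle V,\psi\rangle\ge0$, the left side of \eqref{eq:log} is at most $2E[\zeta]$.

If $|x|\le|y|$, then $|D\zeta|\le\varepsilon s\log(1+|x-y|/|x|_*)$, and $D\zeta=0$ unless $|x|<L$. Moreover $s\log(1+h)\le\min\{h,3h^{s/2}\}$. Therefore
\[
E[\zeta]\le(C\varepsilon)^p\int_{B_L}|x|_*^{-ps}\,dx\le(C\varepsilon)^p|B_1|\big(1+NL^{N-ps}\log L\big).
\]
Since $L^{N-ps}=e^{N/s}$ and $N\log L=N/(\varepsilon s)$, the right side is at most $C^p\varepsilon^{p-1}|B_1|\le(C\delta)^p|B_1|$. This proves \eqref{eq:log}.

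To obtain \eqref{eq:xi} for $B=B_1$, we apply \eqref{eq:log} to $B_{2L}$ and note that $(2L)^{N-ps}\le C^p$. The remaining pairs, with $x\in B_1$ and $y\notin B_{2L}$, contribute at most $L^{-ps}|B_1|=e^{-p/\varepsilon}|B_1|\le\delta^p|B_1|$.

\emph{Step 2. Exponential integrability.} We normalize $V$ so that $f_{B_2}=0$. Let $r_k=2^{-k/s}$ and, for $x\in B_1$,
\[
f_k(x)=f_{B(x,r_k)},\qquad o_k(x)=\Big(\fint_{B(x,r_k)}|f(y)-f_k(x)|^p\,dy\Big)^{1/p}.
\]
By \eqref{eq:poinc} and \eqref{eq:log}, $|f_0|\le C\delta$ and $o_k\le C\delta$. If we first integrate \eqref{eq:poinc} over the centers $x\in B_1$ and then use \eqref{eq:log} on $B_2$, we get $\fint_{B_1}o_k^p\,dx\le(C\delta2^{-k})^p$. Now $|f_{k+1}-f_k|\le Co_k$, and $f_k\to f$ almost everywhere. Hence, with an absolute constant $C_1$,
\begin{equation}\label{eq:fn}
|f_n|\le C_1\delta(n+1),\qquad\fint_{B_1}|f-f_n|^p\,dx\le(C_1\delta2^{-n})^p\qquad(n\ge0).
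\end{equation}
It follows that $|\{x\in B_1:|f|>C_1\delta(n+2)\}|\le2^{-np}|B_1|$. If $200C_1\delta\le\frac12\log2$, summing over $n$ gives
\begin{equation}\label{eq:exp}
\fint_{B_1}V^{200p}\,dx\le C^p .
\end{equation}

\emph{Step 3. The lower bound.} We show that $V\ge\frac14$ almost everywhere in $B_{1/2}$. Together with \eqref{eq:exp} this gives \eqref{eq:harnack} for $B_{1/2}$, and hence for all balls. Let
\[
a_j=\tfrac14(1+2^{-j}),\qquad A_j=\{V<a_j\}\cap B_{2a_j},\qquad y_j=(|A_j|/|B_1|)^{1/p}.
\]
By \eqref{eq:fn} with $n=0$ we have $y_0\le C\delta$. Choose a function $0\le b\le a_j$ with Lipschitz constant at most $2^{j+2}$, equal to $a_j$ on $B_{2a_{j+1}}$ and to zero outside $B_{2a_j}$. Then $\psi=(b-V)_+$ vanishes outside $A_j$, and $\psi\ge2^{-j-3}$ on $A_{j+1}$. On each pair, $D\psi=\vartheta\,(Db-DV)$ for some $\vartheta\in[0,1]$. Considering separately the cases $|DV|\ge2|Db|$ and $|DV|<2|Db|$, we see that
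\[
|DV|^{p-2}DV\,D\psi\le C^p|Db|^p-(2/3)^{p}|D\psi|^p .
\]
We integrate this over the pairs with at least one point in $A_j$; on all other pairs $D\psi=0$. Using $\langle V,\psi\rangle\ge0$ and \eqref{eq:cut} we obtain $E[\psi]\le(C2^j)^p|A_j|$.

We may assume that $|A_j|>0$ and define $r$ by $|B_r|=2|A_j|$. Then $\psi$ vanishes on at least half of every ball of radius $r$, so on such balls \eqref{eq:poinc} holds for $\psi$ without subtracting the mean. Integrating over the centers gives $\|\psi\|_p^p\le C^pr^{ps}E[\psi]$. Altogether,
\[
y_{j+1}\le C4^jy_j^{1+ps/N}\le C4^jy_j^{3/2}.
\]
If $\delta$ is small enough, then $y_j\le16^{-j}y_0$ by induction. Thus $y_j\to0$, which is the claim.
\end{proof}

\section{Proof of the key inequality}\label{sec:key}

We need Carleson's embedding theorem (see \cite[Chapter II]{St}), and we recall its proof in order to track the constant. For $0\le G\in L^p(\R^N)$ put
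\[
G^*(y,r)=\Big(\fint_{B(y,r)}G^{3p/4}\,dx\Big)^{4/(3p)} .
\]

\begin{lem}\label{lem:carleson}
Let $\mu$ be a measure on $\R^N\times(0,\infty)$ with $\mu(B(y,r)\times(0,r])\le M|B_r|$ for all $y$ and $r$. Then $\int(G^*)^p\,d\mu\le C^pM\|G\|_p^p$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the uncentered maximal operator and let $a>0$. The balls $B(y,r)$ with $G^*(y,r)>a$ have bounded radii and lie in $O_a=\{\mathcal M(G^{3p/4})>a^{3p/4}\}$. By Vitali's lemma there are disjoint balls $B(y_i,r_i)$ among them such that the sets $B(y_i,3r_i)\times(0,3r_i]$ cover $\{G^*>a\}$. Hence $\mu(\{G^*>a\})\le3^NM|O_a|$. We integrate against $pa^{p-1}\,da$ and use the maximal inequality $\int(\mathcal Mf)^{4/3}dx\le C3^N\int|f|^{4/3}dx$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $(x,\omega)\in X$ we write $t=d_\omega(x)$ and
\[
e(x,\omega)=t^{ps}\,(1-s)\int_0^\infty\xi(x,x+h\omega)^p\,\frac{dh}{h^{1+ps}} .
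\]
Let $\alpha\in\{\frac13,\frac23\}$. By symmetry, \eqref{eq:beta}, H\"older's inequality in $h$ and \eqref{eq:cut},
\[
\int\hat w^p\xi^{\alpha p}\beta^{(1-\alpha)p}\,d\kappa\le2I_\alpha,\qquad I_\alpha=\int_X\Big(\frac{w(x)}{t^s}\Big)^pe(x,\omega)^\alpha\,dx\,d\omega .
\]
Define $G\ge0$ by $G(x)^p=\int\mathcal G(x,y)\,\kappa(x,dy)$, so that $\|G\|_p^p=\int\mathcal G\,d\kappa<\infty$. It suffices to prove
\begin{equation}\label{eq:goal}
I_\alpha^{1/p}\le C\delta^\alpha\|G\|_p .
\end{equation}

\emph{Step 1. A pointwise bound for $w$.} Fix $(x,\omega)\in X$, and recall that $u(z)=0$ and $|x-z|=t$. Put
\[
\tau=\tau(x,\omega)=\tfrac13\essinf_{B(x,3t)}U,\qquad F=\min\{u,\tau\}^6,\qquad r_k=2t\cdot2^{-k/s}.
\]
At almost every pair $(y,y')$ of points in $B(x,3t)$, inequality \eqref{eq:L1} gives
\[
|DF|\le6\hat u^5\big(|Du|^p-\Lambda\big)^{1/p}=6\,\frac{\hat u^6}{\hat w}\,\mathcal G^{1/p}\le6\big(U(y)^5+U(y')^5\big)\mathcal G^{1/p}.
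\]
Let $B=B(y,r_k)$ with $y\in\{x,z\}$ and $k\ge0$. Then $B\subset B(x,3t)$. By \eqref{eq:harnack}, applied to the larger ball,
\[
\Big(\fint_BU^{30p}\Big)^{1/(30p)}\le C\Big(\frac{3t}{r_k}\Big)^{N/(200p)}\tau\le C2^{k/180}\tau .
\]
We use Lemma \ref{lem:poinc} with $p_0=2p/3$, followed by H\"older's inequality with $\frac3{2p}=\frac1{6p}+\frac4{3p}$, and obtain
\[
\Big(\fint_B|F-F_B|^{p_0}\Big)^{1/p_0}\le Cr_k^s\Big(\fint_B(U^5G)^{p_0}\Big)^{1/p_0}\le C\tau^5t^s\,2^{-35k/36}\,G^*(y,r_k).
\]
Up to an absolute factor, the left side bounds $|F_B-F_{B'}|$ for $B'=B(y,r_{k+1})$ and, if $k=0$, also for $B'=B(x,t)$. Since $F$ is continuous and $F(z)=0$, a telescoping sum gives
\[
F(x)\le C\tau^5t^s\sum_{y\in\{x,z\}}\sum_{k\ge0}2^{-35k/36}\,G^*(y,r_k).
\]
If $x$ is a Lebesgue point of $U$, then $\tau\le U(x)$, so that $\min\{u(x),\tau\}\ge\tau u(x)/U(x)$. This means that $w(x)\le U(x)\tau^{-6}F(x)$. Thus, almost everywhere in $X$,
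\begin{equation}\label{eq:chain}
\frac{w(x)}{t^s}\le C\,\frac{U(x)}\tau\sum_{y\in\{x,z\}}\sum_{k\ge0}2^{-35k/36}\,G^*(y,r_k).
\end{equation}

\emph{Step 2. The Carleson condition.} Fix $k$ and one of the two choices $y=x$ and $y=z(x,\omega)$. Let $\mu_k$ be the image of the measure $(U(x)/\tau)^pe^\alpha\,dx\,d\omega$ on $X$ under the map $(x,\omega)\mapsto(y,r_k)$. We claim that
\begin{equation}\label{eq:carl}
\mu_k\big(B(y_0,r)\times(0,r]\big)\le\big(C\delta^\alpha2^{0.93k}\big)^p|B_r|\qquad\text{for all }y_0\text{ and }r.
\end{equation}
Let $Y\subset X$ be the preimage of $B(y_0,r)\times(0,r]$, and put $T=2^{k/s}r$ and $\tilde B=B(y_0,5T)$. On $Y$ we have $t\le T$ and $B(x,3t)\subset\tilde B$. Therefore \eqref{eq:xi} and \eqref{eq:harnack} give
\[
\int_Ye\,dx\,d\omega\le(C\delta)^p|\tilde B|,\qquad\int_Y\Big(\frac{U(x)}\tau\Big)^{200p}dx\,d\omega\le C^{200p}|\tilde B| ,
\]
where $|\tilde B|=5^N2^{kN/s}|B_r|$. The set $Y$ itself is much smaller. Indeed, for fixed $\omega$ the point $x$ lies in the tube $B(y_0,r)+[-T,T]\,\omega$, which is covered by at most $3T/r$ balls of radius $2r$. Since $N\ge2$,
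\[
\int_Ydx\,d\omega\le C^p2^{k/s}|B_r|\le C^p2^{kN/(2s)}|B_r| .
\]
Put $\alpha'=\alpha+\frac1{200}$. H\"older's inequality with the weights $\alpha$, $\frac1{200}$ and $1-\alpha'$ bounds the left side of \eqref{eq:carl} by
\[
C^p\delta^{\alpha p}\,2^{kN(1+\alpha')/(2s)}|B_r| .
\]
As $\frac N{ps}\cdot\frac{1+\alpha'}2\le\frac{10}9\big(\frac56+\frac1{400}\big)<0.93$, this proves \eqref{eq:carl}.

\emph{Step 3. Conclusion.} By \eqref{eq:chain}, Minkowski's inequality, \eqref{eq:carl} and Lemma \ref{lem:carleson},
\[
I_\alpha^{1/p}\le C\delta^\alpha\|G\|_p\sum_{k\ge0}2^{-(35/36-0.93)k}.
\]
The series converges, and \eqref{eq:goal} follows.
\end{proof}

\section{The inequality in the local case}\label{sec:local}

Since $\theta$ does not depend on $s$, the local inequality follows by passing to the limit. In this section $N$ and $p$ are fixed, with $\theta N<p<N$, and we show the dependence on $s$ by a subscript.

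\begin{proof}[Proof of Theorem \ref{thm:maj} for $s=1$]
Let $u\in C_c^\infty(\Omega)$. For $s<1$ close to $1$ we have found $U_s\in\dot W^s_p$ with $U_s\ge|u|$ and
\begin{equation}\label{eq:pre}
E_s[U_s]\le E_s[u]-H_s[u]\int_1^\infty(\lambda^{\gamma_s}-1)^p\,d\pi_s(\lambda).
\end{equation}
Let $k_p=\int_{\Sph^{N-1}}|\omega_N|^p\,d\omega$. As $s\to1$, Taylor's formula gives $E_s[u]\to\frac{k_p}p\|\nabla u\|_p^p$, as in \cite{BBM1}, and the integral in \eqref{eq:pre} tends to $\frac1p(\frac{p-1}p)^p$. By dominated convergence, $H_s[u]\to k_p\int_\Omega|u|^pm_p^{-p}\,dx$. Thus the right side of \eqref{eq:pre} tends to $\frac{k_p}pQ_\Omega[u]$, where $Q_\Omega[u]$ now denotes the left side of \eqref{eq:local}.

Truncation does not increase $E_s$, so we may assume that $U_s\le\|u\|_\infty$. By \cite[Theorem~1]{MS}, $\|f\|_{Np/(N-ps)}^p\le C(N,p)E_s[f]$ for all $f\in\dot W^s_p$, uniformly as $s\to1$. Hence the functions $U_s$ are bounded in $L^q$, $q=Np/(N-p)$. Along a sequence $s\to1$ they converge weakly in $L^q$ to some $U\ge|u|$.

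Let $\chi\in C_c^\infty(\R^N)$ be nonnegative with integral one, and put $f_s=U_s*\chi$ and $f=U*\chi$. Then $E_s[f_s]\le E_s[U_s]$ by convexity, $\nabla f_s\to\nabla f$ pointwise, and the Hessians of $f_s$ are bounded by a constant $M$ independent of $s$. For every $h_0>0$,
\[
(1-s)\int_0^{h_0}|f_s(x+h\omega)-f_s(x)|^p\,\frac{dh}{h^{1+ps}}\ge\frac{h_0^{p(1-s)}}p\big(|\omega\cdot\nabla f_s(x)|-Mh_0\big)_+^p .
\]
We integrate in $x$ and $\omega$, let $s\to1$ using Fatou's lemma, and then let $h_0\to0$. This gives $\|\nabla(U*\chi)\|_p^p\le Q_\Omega[u]$. Letting $\chi$ run through an approximate identity, we conclude that $U\in\dot W^1_p$ and $\|\nabla U\|_p^p\le Q_\Omega[u]$.
\end{proof}

\end{document}
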